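\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introMain}{Theorem \ref{thm:Main}}
\newtheorem*{introBranch}{Theorem \ref{thm:Branch}}
\newtheorem*{introBasilica}{Theorem \ref{thm:Basilica}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Projections of maximal subgroups of weakly branch groups]{A short proof of the projection theorem for maximal subgroups of weakly branch groups}
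\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Francoeur's theorem that maximal subgroups of infinite index of a weakly branch group project to maximal subgroups of infinite index, provided that no proper quotient of the group has such a subgroup. We then recover both of his applications: maximal subgroups of infinite index of branch groups are branch, and the Basilica group has no maximal subgroup of infinite index. The proof of the latter is also considerably shortened.
\end{abstract}

\maketitle

\section{Introduction}

Pervova \cite{Pervova00,Pervova05} proved that the periodic Grigorchuk and GGS groups have no maximal subgroups of infinite index. Other branch groups do have such subgroups, as was shown by Bondarenko \cite{Bondarenko10} and by Francoeur and Garrido \cite{FrancoeurGarrido18}. Pervova's method for ruling them out has two halves. One shows that a proper dense subgroup $H<G$ has a proper projection $H_v<G_v$ at every vertex $v$ of the tree, and one then contradicts this by a length reduction argument adapted to the group.

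The first half was extended to a class of just-infinite branch groups in \cite{FrancoeurGarrido18}. Its general form is the main result of Francoeur's paper \cite[Theorem 3.3]{Francoeur20}. Here $\MF$ is the class of groups without maximal subgroups of infinite index.

\begin{introMain}
Let $G\leq\Aut(T)$ be a weakly branch group all of whose proper quotients are in $\MF$, and let $M<G$ be a maximal subgroup of infinite index. Then, for each $v\in T$, the subgroup $M_v$ is maximal and of infinite index in $G_v$.
\end{introMain}

The hypothesis on quotients holds for all branch groups, though not for all weakly branch groups \cite{Petschick26}. Francoeur's method has since been applied to further families of groups, for instance in \cite{FrancoeurThillaisundaram,RajeevThillaisundaram}. Its central step was generalised in \cite{Francoeur21}, by a proof with the same outline. We know of no other approach in this generality.

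The purpose of this note is to give a simpler proof. The difficult point is that $M_v\neq G_v$. In \cite{Francoeur20}, this is reduced to the first level by showing that prodensity passes to projections. A theorem on commuting subnormal subgroups of weakly branch groups is then used to build a homomorphism between the projections of a level stabiliser at two vertices, and this homomorphism is finally shown to be incompatible with prodensity.

We need none of these steps. We observe instead that if a dense subgroup $H$ has a projection of finite index at $w$, then any element of $G$ is matched by an element of $H$ both on the whole subtree at $w$ and on any prescribed level (Lemma \ref{lemma:Approximation}). This is just a count of indices. It lets us shrink the support of an element of $H$ by commutators until one subtree remains, and all conjugates of the resulting element lie in $H$. The argument applies to every profinitely dense core-free subgroup, and it gives infinite index directly.

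Several ingredients are borrowed. Francoeur's proof already considers a minimal support and approximates an element of a rigid stabiliser by an element of $H$. Shrinking supports by commutators is a standard device for subdirect products (see for example \cite{BHMS13}), and our last step is the classical fact that the centraliser of a transitive permutation group is semiregular \cite[Theorem 4.2A]{DixonMortimer96}.

We also reprove the two applications given in \cite{Francoeur20}.

\begin{introBranch}
If $G$ is a branch group and $M<G$ is maximal of infinite index, then $M$ is a branch group on the same tree.
\end{introBranch}

\begin{introBasilica}
The Basilica group is in $\MF$.
\end{introBasilica}

The first is deduced as in \cite{Francoeur20}. For the second, we keep Francoeur's strategy, but we look for cancellation in the square of a word rather than in the word itself. This replaces his case analysis of geodesics by a single short lemma.

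Section \ref{section:Preliminaries} fixes notation and proves the standard facts that we use. Section \ref{section:Max} contains the proofs of Theorems \ref{thm:Main} and \ref{thm:Branch}, and Section \ref{section:Basilica} treats the Basilica group. No proof relies on the cited literature.

\section{Preliminaries}\label{section:Preliminaries}

Groups act on the left, and $[g,h]=g^{-1}h^{-1}gh$.

\subsection{Stabilisers and projections}

Let $T$ be an infinite, locally finite, spherically homogeneous rooted tree. We write $|v|$ for the distance from a vertex $v$ to the root, $L_n$ for the set of vertices with $|v|=n$, and $T_v$ for the subtree formed by $v$ and its descendants.

Let $G\leq \Aut(T)$. The stabiliser of $v$ is denoted by $\St_G(v)$ and the pointwise stabiliser of $L_n$ by $\St_G(n)$. The subgroups $\St_G(n)$ form a descending chain of normal subgroups of finite index with trivial intersection. Restriction to $T_v$ is a homomorphism $\varphi_v\colon \St_G(v)\to\Aut(T_v)$, whose kernel we call $K_v$. The \emph{projection} at $v$ of a subgroup $H\leq G$ is
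\[H_v=\varphi_v(\St_H(v)).\]

The \emph{rigid stabiliser} $\rist_G(v)$ consists of the elements of $G$ fixing every vertex outside $T_v$. It commutes with $K_v$, since the two subgroups move disjoint sets of vertices, and $g\rist_G(v)g^{-1}=\rist_G(gv)$ for $g\in G$. The subgroups $\rist_G(v)$ with $v\in L_n$ generate their direct product $\rist_G(n)$, a normal subgroup of $G$ contained in $\St_G(n)$. Note that, for $g\in G$ and $x\in T$,
\begin{equation}\label{eq:NonCommuting}
gx\neq x \ \text{ and }\ 1\neq r\in\rist_G(x) \quad\Longrightarrow\quad [g,r]\neq 1,
\end{equation}
because $grg^{-1}$ lies in $\rist_G(gx)$, which meets $\rist_G(x)$ trivially.

\subsection{Branch and weakly branch groups}

\begin{defn}
A group $G\leq\Aut(T)$ is \emph{weakly branch} if it is transitive on each level and $\rist_G(v)\neq 1$ for all $v\in T$. It is \emph{branch} if, in addition, each $\rist_G(n)$ has finite index in $G$.
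\end{defn}

In a weakly branch group no level stabiliser is trivial, so the orders of the quotients $G/\St_G(n)$ are unbounded. In particular, $G$ is infinite.

\subsection{Maximal subgroups and dense subgroups}

\begin{defn}
A subgroup $H\leq G$ is \emph{dense} if $HN=G$ for every normal subgroup $N$ of finite index, and \emph{prodense} if $HN=G$ for every normal subgroup $N\neq 1$. It is \emph{core-free} if it contains no non-trivial normal subgroup of $G$.
\end{defn}

\begin{lemma}\label{lemma:Prodense}
In an infinite group $G$, proper prodense subgroups are dense and core-free. If all proper quotients of $G$ are in $\MF$, then every maximal subgroup $M<G$ of infinite index is prodense.
\end{lemma}
\begin{proof}
The first claim is immediate from the definitions. For the second, let $1\neq N\trianglelefteq G$. As $G/N\in\MF$, we have $N\not\leq M$, and so $MN=G$.
\end{proof}

\subsection{Proper quotients}

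The following well-known facts serve only to check the hypothesis of Theorem \ref{thm:Main} in the applications. The first goes back to Grigorchuk \cite{Grigorchuk00}.

\begin{lemma}\label{lemma:NormalSubgroups}
Every non-trivial normal subgroup $N$ of a weakly branch group $G$ contains the derived subgroup $\rist_G(n)'$ for some $n$.
\end{lemma}
\begin{proof}
Let $g\in N$ move a vertex $v$, and let $r,s\in\rist_G(v)$. Modulo $N$, the element $r$ equals $grg^{-1}$, which commutes with $s$. Hence $\rist_G(v)'\leq N$. By transitivity the same holds at every vertex of level $|v|$, and so $\rist_G(|v|)'\leq N$.
\end{proof}

\begin{lemma}\label{lemma:VirtuallyNilpotent}
Every virtually nilpotent group $Q$ is in $\MF$.
\end{lemma}
\begin{proof}
Suppose that $M<Q$ is maximal of infinite index. Passing to a quotient, we may assume that $M$ is core-free. Let $N\trianglelefteq Q$ be nilpotent of finite index and let $Z$ be its centre. Then $1\neq Z\trianglelefteq Q$, so $Q=MZ$. The subgroup $M\cap N$ is normalised by $M$ and by $Z$, so it is trivial and $M$ is finite. Now $Q$ is generated by $M$ and one more element, and $Z$ has finite index in $Q$. Thus $Z$ is an infinite finitely generated abelian group, and its subgroup of squares $S$ satisfies $1\neq S\neq Z$. As $S\trianglelefteq Q$ and $M\cap Z=1$, we get $M\lneq MS\lneq Q$, a contradiction.
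\end{proof}

\section{Maximal subgroups of infinite index in weakly branch groups}\label{section:Max}

Throughout this section, $G\leq\Aut(T)$ is a weakly branch group. We start with the observation on which the proof rests.

\begin{lemma}\label{lemma:Approximation}
Let $H\leq G$ be dense, and let $w\in T$ be such that $H_w$ has finite index in $G_w$. Then $G=H(K_w\cap\St_G(m))$ for every $m\in\NN$.
\end{lemma}
\begin{proof}
The subgroup $A=K_w\cap \St_G(m)$ is normal in $\St_G(w)$ and has finite index in $K_w$. Hence each inclusion in the chain of subgroups
\[\St_H(w)A\leq \St_H(w)K_w=\varphi_w^{-1}(H_w)\leq \St_G(w)\leq G\]
has finite index. So $\St_H(w)A$ contains a normal subgroup $N$ of finite index of $G$, and $G=HN\subseteq HA$.
\end{proof}

\begin{thm}\label{thm:InfiniteIndex}
Let $H\leq G$ be dense and core-free. Then $H_v$ has infinite index in $G_v$ for every $v\in T$.
\end{thm}
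\begin{proof}
Suppose that $H_v$ has finite index in $G_v$, and let $n=|v|$. Since $H$ maps onto every $G/\St_G(m)$, it is infinite and transitive on $L_n$. Conjugating by elements of $H$, we see that $H_w$ has finite index in $G_w$ for all $w\in L_n$.

For $g\in\St_G(n)$, put $\supp(g)=\{w\in L_n\mid \varphi_w(g)\neq 1\}$. As $H$ is infinite, $\St_H(n)\neq 1$. Choose $1\neq h\in\St_H(n)$ with $\supp(h)$ as small as possible. Let $x$ be a vertex moved by $h$, and let $u\in\supp(h)$ be such that $x\in T_u$.

Assume that $\supp(h)$ contains a vertex $w\neq u$, and take $1\neq r\in\rist_G(x)$. By \eqref{eq:NonCommuting}, there is $m\geq n$ such that $[h,r]\notin\St_G(m)$. By Lemma \ref{lemma:Approximation}, we can write
\[r=ks \qquad\text{with } k\in H \text{ and } s\in K_w\cap\St_G(m).\]
Both $r$ and $s$ lie in $K_w\cap\St_G(n)$, and hence so does $k$. Therefore $[h,k]\in\St_H(n)$ and
\[\supp([h,k])\subseteq\supp(h)\cap\supp(k)\subseteq\supp(h)\setminus\{w\}.\]
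But $[h,k]\neq 1$, since it equals $[h,r]$ modulo $\St_G(m)$. This contradicts the choice of $h$.

Thus $\supp(h)=\{u\}$, which means that $h\in\rist_G(u)$. In particular, $K_u$ centralises $h$. Since $G=HK_u$ by Lemma \ref{lemma:Approximation}, we get $ghg^{-1}\in H$ for all $g\in G$. This is impossible, as $H$ is core-free.
\end{proof}

For maximality, we use a simpler form of a computation from the proofs of \cite[Theorem 3.3 and Lemma 3.4]{Francoeur20}.

\begin{lemma}\label{lemma:Adjoining}
If $H\leq G$, $v\in T$ and $r\in\rist_G(v)$, then $\langle H,r\rangle_v=\langle H_v,\varphi_v(r)\rangle$.
\end{lemma}
\begin{proof}
We have $\langle H,r\rangle=HR$, where $R=\langle hrh^{-1}\mid h\in H\rangle$. As $R\leq\rist_G(|v|)$ fixes $v$, this gives $\langle H,r\rangle_v=H_v\varphi_v(R)$. Now $\varphi_v(hrh^{-1})$ is trivial if $hv\neq v$, and is an $H_v$-conjugate of $\varphi_v(r)$ if $hv=v$. This proves one inclusion, and the other is clear.
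\end{proof}

\begin{thm}\label{thm:Main}
Let $G\leq\Aut(T)$ be a weakly branch group all of whose proper quotients are in $\MF$, and let $M<G$ be a maximal subgroup of infinite index. Then, for each $v\in T$, the subgroup $M_v$ is maximal and of infinite index in $G_v$.
\end{thm}
\begin{proof}
By Lemma \ref{lemma:Prodense}, $M$ is prodense, dense and core-free. So $M_v$ has infinite index in $G_v$, by Theorem \ref{thm:InfiniteIndex}.

Let $g\in G_v\setminus M_v$. Prodensity gives $G=M\rist_G(|v|)$, and since $\rist_G(|v|)$ fixes $v$, it follows that $G_v=M_v\varphi_v(\rist_G(v))$. Thus $g\in M_v\varphi_v(r)$ for some $r\in\rist_G(v)$. We have $r\notin M$ because $g\notin M_v$, so $\langle M,r\rangle=G$. By Lemma \ref{lemma:Adjoining},
\[\langle M_v,g\rangle=\langle M_v,\varphi_v(r)\rangle=\langle M,r\rangle_v=G_v.\qedhere\]
\end{proof}

This completes the proof of the main theorem. We now deduce the other results of \cite[Section 3]{Francoeur20}, beginning with the version for prodense subgroups.

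\begin{cor}\label{cor:Prodense}
If $H$ is a proper prodense subgroup of $G$, then $H_v$ is a proper prodense subgroup of $G_v$ for every $v\in T$.
\end{cor}
\begin{proof}
Properness follows from Lemma \ref{lemma:Prodense} and Theorem \ref{thm:InfiniteIndex}. Let $1\neq N\trianglelefteq G_v$. Some element of $\varphi_v^{-1}(N)$ moves a vertex of $T_v$, so by \eqref{eq:NonCommuting} the normal subgroups $\varphi_v^{-1}(N)$ and $\rist_G(v)$ of $\St_G(v)$ do not commute. Their intersection $P$ is therefore non-trivial. Let $R\leq\rist_G(|v|)$ be its normal closure in $G$. A conjugate $gPg^{-1}$ equals $P$ if $gv=v$ and lies in $K_v$ otherwise, so $\varphi_v(R)\leq N$. Now $G=HR$ gives $G_v=H_vN$.
\end{proof}

\begin{thm}\label{thm:WeaklyBranch}
Under the hypotheses of Theorem \ref{thm:Main}, we have $\rist_M(n)=M\cap\rist_G(n)$ for all $n$, and $M$ is weakly branch on $T$.
\end{thm}
\begin{proof}
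Suppose that $g=\prod_{v\in L_n}r_v$ lies in $M$, where $r_v\in\rist_G(v)$. Then $\varphi_v(r_v)=\varphi_v(g)\in M_v$, so $\langle M,r_v\rangle_v=M_v\neq G_v$ by Lemma \ref{lemma:Adjoining} and Theorem \ref{thm:Main}. Maximality forces $r_v\in M$, which proves the first claim.

Take $1\neq r\in\rist_G(n)$ and $m\geq n$ with $r\notin\St_G(m)$. By prodensity, $M$ meets the coset $r\rist_G(m)$, which consists of non-trivial elements of $\rist_G(n)$. Hence $\rist_M(n)\neq 1$. Being dense, $M$ is transitive on $L_n$, so $\rist_M(v)\neq 1$ for all $v\in L_n$.
\end{proof}

\begin{thm}\label{thm:Branch}
If $G$ is a branch group and $M<G$ is maximal of infinite index, then $M$ is a branch group on the same tree.
\end{thm}
\begin{proof}
Proper quotients of $G$ are virtually abelian by Lemma \ref{lemma:NormalSubgroups}, hence in $\MF$ by Lemma \ref{lemma:VirtuallyNilpotent}. So Theorem \ref{thm:WeaklyBranch} applies, and $\rist_M(n)=M\cap\rist_G(n)$ has finite index in $M$.
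\end{proof}

\section{Maximal subgroups of the Basilica group}\label{section:Basilica}

\subsection{The Basilica group and its quotients}

Let $T$ be the tree of finite words over $X=\{0,1\}$, and identify each $T_v$ with $T$ by deleting the prefix $v$. Then $\Aut(T)=\Sym(X)\ltimes\Aut(T)^2$, where the transposition $\sigma$ satisfies $(g_0,g_1)\sigma=\sigma(g_1,g_0)$. Similarly, the stabiliser of $L_n$ in $\Aut(T)$ is identified with the direct power $\Aut(T)^{2^n}$.

\begin{defn}
The \emph{Basilica group} $\B$ of Grigorchuk and \.{Z}uk \cite{GrigorchukZuk02} is generated by the automorphisms $a$ and $b$ determined by
\begin{equation}\label{eq:Recursion}
a=(1,b),\qquad b=\sigma(a,1).
\end{equation}
\end{defn}

Multiplying out, we find
\begin{equation}\label{eq:Identities}
b^2=(a,a),\qquad ba^kb^{-1}=(b^k,1)\quad (k\in\ZZ).
\end{equation}
The next proposition is known from \cite{GrigorchukZuk02,Francoeur20}. We extract from those papers the few computations that it requires.

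\begin{prop}\label{prop:BasilicaQuotients}
The group $\B$ is weakly branch, $\B_v=\B$ for all $v\in T$, and all proper quotients of $\B$ are virtually nilpotent.
\end{prop}
\begin{proof}
By \eqref{eq:Recursion} and \eqref{eq:Identities}, both coordinate projections of $\St_\B(1)$ equal $\B$. As $b$ exchanges $0$ and $1$, induction shows that $\B_v=\B$ for all $v$ and that $\B$ is transitive on each level. It also follows that a normal subgroup of $\B$ containing $(1,g)$ contains $D\times D$, where $D$ is the normal closure of $g$ in $\B$.

Put $c=[b,a]$. Direct computation gives
\[c=(a^{-1}b^{-1}a,b)\neq 1,\qquad [a,b^2]=(1,c),\qquad [c,[a,b^2]]=(1,[b,c]).\]
The normal closure of $c$ is $\B'$. The first formula shows that $[a,c]=1$, so the normal closure of $[b,c]$ is $\gamma_3(\B)=[\B',\B]$. Hence
\[\B'\times\B'\leq\B',\qquad \gamma_3(\B)\times\gamma_3(\B)\leq\B''.\]
Iterating the first inclusion gives $(\B')^{2^n}\leq\rist_\B(n)$, so $\B$ is weakly branch. If $1\neq N\trianglelefteq\B$, then by Lemma \ref{lemma:NormalSubgroups} there is $n$ such that
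\[N\geq\rist_\B(n)'\geq(\B'')^{2^n}\geq\gamma_3(\B)^{2^{n+1}}\geq\gamma_3(\St_\B(n+1)).\]
Thus the image of $\St_\B(n+1)$ in $\B/N$ is nilpotent.
\end{proof}

\subsection{Maximal subgroups}

Let $F$ be the free group on $a$ and $b$. We regard its elements as reduced words and write $|w|$ for their length. The formulas \eqref{eq:Recursion} define a homomorphism $F\to\Sym(X)\ltimes F^2$ compatible with the natural map $F\to\B$, and we omit it from the notation.

Call $w\in F$ \emph{admissible} if the exponent sums of $a$ and of $b$ in $w$ both lie in $\{1,-1\}$. Such a word has the form $\sigma(w_0,w_1)$, and we define $\theta_0(w),\theta_1(w)\in F$ by
\[w^2=(w_1w_0,w_0w_1)=(\theta_0(w),\theta_1(w)).\]
Each letter $a^{\pm1}$ or $b^{\pm1}$ of $w$ contributes a single letter, respectively $b^{\pm1}$ or $a^{\pm1}$, to the pair $(w_0,w_1)$. For $x\in X$, we therefore have the following properties.
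\begin{enumerate}[label=(\roman*)]
\item\label{item:Letters} Before free reduction, $\theta_x(w)$ is obtained from $w$ by exchanging $a$ with $b$ and reordering the letters. In particular, the two exponent sums are exchanged, $\theta_x(w)$ is admissible, and $|\theta_x(w)|\leq|w|$.
\item\label{item:Descent} If $H\leq\B$ and $w$ represents an element of $H_v$, then $\theta_x(w)$ represents an element of $(H_v)_x=H_{vx}$.
\end{enumerate}

\begin{lemma}\label{lemma:Reduction}
Every admissible word $w$ is sent to a word of length $2$ by some composition of the maps $\theta_0$ and $\theta_1$.
\end{lemma}
\begin{proof}
Replace $w$ by a shortest word that can be reached from it. By \ref{item:Letters}, all words $z$ that can be reached from $w$, including $w$ itself, then have the same length.

No such $z$ contains both $b$ and $b^{-1}$. Otherwise, some $b$ precedes some $b^{-1}$ in the unreduced concatenation $zz$, which thus has a subword $byb^{-1}$ with $y$ a possibly empty word in $a^{\pm1}$. By \eqref{eq:Identities}, the contributions of the two outer letters of this subword cancel. So $|\theta_0(z)|+|\theta_1(z)|\leq 2|z|-2$, a contradiction.

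Since $|\theta_0(w)|=|w|$, no letter cancels in $\theta_0(w)$. Taking $z=\theta_0(w)$ above, we see from \ref{item:Letters} that $w$ does not contain both $a$ and $a^{-1}$ either. Each generator therefore occurs in $w$ with only one sign, and admissibility gives $|w|=2$.
\end{proof}

The choice of the cosets $ab\B'$ and $ab^{-1}\B'$ below, and the final step of the proof, are taken from \cite{Francoeur20}.

\begin{prop}\label{prop:FullProjection}
If $H\leq\B$ satisfies $H\B'=\B$, then $H_u=\B$ for some $u\in T$.
\end{prop}
\begin{proof}
As $H$ meets $ab\B'$ and $ab^{-1}\B'$, it has elements represented by words $y$ and $z$ with exponent sums $(1,1)$ and $(1,-1)$. Using Lemma \ref{lemma:Reduction}, apply to both words a composition that brings $y$ to length $2$, and then one that brings the image of $z$ to length $2$. By \ref{item:Letters} and \ref{item:Descent}, we obtain a vertex $v$ such that $H_v$ contains one of $ab$, $ba$ and, after inverting if necessary, one of $ab^{-1}$, $b^{-1}a$. Since
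\[(ab)(b^{-1}a)=(ab^{-1})(ba)=a^2,\qquad (ab^{-1})^{-1}(ab)=(ba)(b^{-1}a)^{-1}=b^2,\]
the group $H_v$ contains $a^2=(1,b^2)$ or $b^2=(a,a)$. Hence $a\in H_u$ for $u=v11$ or $u=v1$. By \ref{item:Letters} and \ref{item:Descent} again, $H_u$ also contains $ab$ or $ba$, so $H_u=\B$.
\end{proof}

\begin{thm}\label{thm:Basilica}
The Basilica group is in $\MF$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:BasilicaQuotients} and Lemma \ref{lemma:VirtuallyNilpotent}, $\B$ is weakly branch and its proper quotients are in $\MF$. If $M<\B$ were maximal of infinite index, Lemma \ref{lemma:Prodense} would give $M\B'=\B$. Proposition \ref{prop:FullProjection} would then yield a vertex $u$ with $M_u=\B=\B_u$, contrary to Theorem \ref{thm:Main}.
\end{proof}

\end{document}
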